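# A short proof of the corona theorem for homogeneous subsets of a Lipschitz graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** NewDelman proved the corona theorem for the complement of a homogeneous subset of a Lipschitz graph. We give a short proof that uses only textbook function theory in the disc. The proof shows more: the corona theorem holds in any plane domain covered by two simply connected subdomains, provided every point sees the boundary with harmonic measure at least $c>0$ from within one of them.

## 1. Introduction

Call $f_1,\dots,f_n\in H^\infty(\Omega)$ *corona data* if $0<\mu\le\max_j|f_j|\le1$ on $\Omega$. *Solutions* are functions $g_1,\dots,g_n\in H^\infty(\Omega)$ with $\sum f_jg_j=1$. We write $\Lambda$ for length, $D(z,r)$ for an open disc, $\omega$ for harmonic measure, and $\|\cdot\|$ for the supremum norm.

**Theorem 1 (NewDelman [12]).** *Let $A:\mathbb R\to\mathbb R$ be $M$-Lipschitz, and let $E$ be a closed subset of the graph $\{x+iA(x)\}$ such that, for some $\varepsilon>0$,*
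$$\Lambda(E\cap D(z,r))>\varepsilon r\qquad(z\in E,\ r>0).\tag{1}$$
*Then all corona data on $\Omega=\mathbb C\setminus E$ have solutions bounded by $C(n,\mu,M,\varepsilon)$.*

The case $E=\emptyset$ is trivial. Otherwise $E$ is unbounded, so $\Omega$ is also the complement of its closure in the sphere, as in [12].

### Previous results

Carleson proved the corona theorem for the disc [1], and later for complements of homogeneous subsets of the line [2]. Jones and Marshall [9] simplified the second proof using the critical points of Green's function. Homogeneity is not needed for subsets of a line (Garnett and Jones [6]), of a $C^{1+\alpha}$ curve (Moore [11]), or of certain other smooth curves (Enríquez-Salamanca and González [3]). These results do not cover Lipschitz graphs.

NewDelman reports an earlier, unpublished proof of Theorem 1 by Jones, based on a projection operator. To my knowledge, [12] is the only published proof.

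### What is new

We deduce Theorem 1 from the following criterion, which I have not found in the literature.

**Theorem 2.** *Let $\Omega\subsetneq\mathbb C$ be a domain with simply connected subdomains $U_1,U_2$. For $\ell=1,2$, let $h_\ell:\Omega\to[0,1]$ be continuous, harmonic on $U_\ell$, and zero on $\Omega\setminus U_\ell$. If*
$$\max(h_1,h_2)\ge c>0\quad\text{on }\Omega,$$
*then all corona data on $\Omega$ have solutions bounded by $C(n,\mu,c)$.*

Two ideas come from [12]: alternating between two simply connected domains, and damping errors by an exponential of harmonic measure. The simplification comes from two changes.

1. **The cutoffs are functions of $h_1$ and $h_2$.** Wolff's $\bar\partial$-lemma then applies by the chain rule, whatever the level sets look like. This removes the tents, crosscuts, reflections, Carleson contours and interpolating sequences of [12, §§1–3], including the appeal to the interpolation theorem of [6]. No reduction to finitely many straight gaps is needed.

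2. **We iterate a scalar linear equation rather than the corona solutions.** One fixed weight halves the error at every step. A geometric series replaces the coupled nonlinear recursions, varying weights and case analysis of [12, §§4–6].

Section 2 states the two facts we need about the disc. Sections 3 and 4 prove Theorems 2 and 1. Section 5, which is not needed for Theorem 1, extends it to chord-arc curves and beyond.

## 2. Two classical facts

Let $U\subsetneq\mathbb C$ be a simply connected domain. Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

**Wolff's lemma.** *Let $F\in C^\infty(U)$ and $\psi\in C^2(U)$ satisfy*
$$|F|^2+|\partial F|\le\partial\bar\partial\psi,\qquad 0\le\psi\le N,$$
*where $N\ge1$. Then $\bar\partial v=F$ has a solution $v\in C^\infty(U)$ with $|v|\le8N$.*

**Carleson's theorem.** *All corona data on $U$ have solutions bounded by $C(n,\mu)$.*

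The first statement is the conformally invariant form of the lemma in the standard proof of the second; see [4] or [5, Ch. VIII]. For completeness, both are proved in the appendix.

## 3. Proof of Theorem 2

Multiply $h_1$ and $h_2$ by $K=4/c$, so that
$$0\le h_\ell\le K,\qquad \max(h_1,h_2)\ge4.$$
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\chi_\ell=\chi(h_\ell),\qquad B_\ell=\{0<h_\ell<3\}\subset U_\ell .$$
Each $\chi_\ell$ is smooth on $\Omega$, and its support relative to $\Omega$ lies in $U_\ell$. Since $\max(h_1,h_2)\ge4$,
$$h_2\ge4\ \text{ and }\ \chi_2=1\ \text{ on }B_1,\qquad h_1\ge4\ \text{ and }\ \chi_1=1\ \text{ on }B_2.\tag{2}$$
In particular, both open sets $B_\ell$ lie in $U_1\cap U_2$.

The function $\bar\partial\chi_\ell$ vanishes off $\{1\le h_\ell\le2\}$, which is closed in $\Omega$ and contained in $B_\ell$. So for $a\in H^\infty(B_\ell)$, the product $a\,\bar\partial\chi_\ell$, extended by zero, is smooth on $\Omega$. Our aim is to solve $\bar\partial u=a\,\bar\partial\chi_1$ boundedly on $\Omega$. We first do so on $U_2$.

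**Lemma 3.** *For every $a\in H^\infty(B_1)$ there is $v\in C^\infty(U_2)$ with $\bar\partial v=a\,\bar\partial\chi_1$ and $\|v\|\le C_1\|a\|$, where $C_1\ge1$ depends only on $K$.*

*Proof.* Assume $\|a\|\le1$. Write $h=h_1$, $\kappa=\chi'$, and $F=a\,\bar\partial\chi_1=a\,\kappa(h)\,\bar\partial h$. We apply Wolff's lemma with
$$\psi=\kappa(h)^2|a|^2+C_0\,(h-\tfrac12)_+^3\in C^2(\Omega),$$
where $C_0$ is an absolute constant to be chosen. This function is nonnegative and bounded in terms of $K$, and its second term is subharmonic. Off the set $Z=\{1\le h\le2\}$, both $F$ and the first term vanish. So we need only check $|F|^2+|\partial F|\le\partial\bar\partial\psi$ on $Z$.

There $h$ is harmonic. With $P=|\kappa(h)a'|$ and $Q=|\partial h|$, the chain rule gives
$$\partial F=a'\kappa(h)\,\bar\partial h+a\,\kappa'(h)\,Q^2,$$
$$\partial\bar\partial\big(\kappa(h)^2|a|^2\big)=P^2+4\kappa(h)\kappa'(h)\operatorname{Re}(a'\bar a\,\bar\partial h)+(\kappa^2)''(h)\,|a|^2Q^2 .$$
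Hence, for suitable absolute constants $C$ and $C_0$,
$$\partial\bar\partial\big(\kappa(h)^2|a|^2\big)-|F|^2-|\partial F|\ \ge\ P^2-CPQ-CQ^2\ \ge\ -C_0Q^2 .$$
Since $\partial\bar\partial(h-\frac12)^3=6(h-\frac12)Q^2\ge Q^2$ on $Z$, the required inequality follows. ∎

Cutting this solution off with $\chi_2$ gives a function on all of $\Omega$, at the price of an error supported in $B_2$. A weight makes the error small.

**Lemma 4.** *For every $a\in H^\infty(B_1)$ there are $u\in C^\infty(\Omega)$ and $b\in H^\infty(B_2)$ with*
$$a\,\bar\partial\chi_1=\bar\partial u+b\,\bar\partial\chi_2,\qquad \|u\|\le C_2\|a\|,\qquad \|b\|\le\tfrac12\|a\|,$$
*where $C_2=(2C_1)^K$. The same holds with $(B_1,\chi_1)$ and $(B_2,\chi_2)$ exchanged.*

*Proof.* Since $U_2$ is simply connected, $h_2=\operatorname{Re}H$ for some holomorphic $H$ on $U_2$. Let $W=(2C_1)^{H-4}$. By (2), $|W|\ge1$ on $B_1$.

Apply Lemma 3 to $a/W$, and multiply the solution by $W$. This gives $w\in C^\infty(U_2)$ with
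$$\bar\partial w=a\,\bar\partial\chi_1,\qquad |w|\le C_1(2C_1)^{h_2-4}\|a\| .$$
On $B_2$ we have $\chi_1=1$ and $h_2<3$. So $w$ is holomorphic there, and $|w|\le\frac12\|a\|$ there.

Let $b=-w|_{B_2}$, and let $u=\chi_2w$, extended by zero to $\Omega$. Then $\|u\|\le C_2\|a\|$. Since $\chi_2=1$ on $B_1$,
$$\bar\partial u=\chi_2\,a\,\bar\partial\chi_1+w\,\bar\partial\chi_2=a\,\bar\partial\chi_1-b\,\bar\partial\chi_2 .$$
The last assertion follows by symmetry. ∎

**Summing the errors.** Start with $a_0=a\in H^\infty(B_1)$ and apply the two versions of Lemma 4 alternately. We obtain $a_m$ and $u_m$ with $\|a_m\|\le2^{-m}\|a\|$, $\|u_m\|\le2^{-m}C_2\|a\|$, and
$$a\,\bar\partial\chi_1=\bar\partial(u_0+\dots+u_{2m-1})+a_{2m}\,\bar\partial\chi_1 .$$
Thus $u=\sum u_m$ is continuous and satisfies, in the sense of distributions,
$$\bar\partial u=a\,\bar\partial\chi_1\ \text{ on }\Omega,\qquad\|u\|\le2C_2\|a\|.\tag{3}$$

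**Gluing the solutions.** We finish with the usual antisymmetric correction [7]. Let $f_1,\dots,f_n$ be corona data on $\Omega$. Carleson's theorem gives solutions $p_1,\dots,p_n$ on $U_1$ and $q_1,\dots,q_n$ on $U_2$. By (3), there are bounded continuous functions $u_{jk}$ on $\Omega$ with $\bar\partial u_{jk}=p_jq_k\,\bar\partial\chi_1$. Put
$$g_j=\chi_1p_j+(1-\chi_1)q_j-\sum_k(u_{jk}-u_{kj})f_k .$$
This is defined on all of $\Omega$, because $\chi_1$ is supported in $U_1$ and $1-\chi_1$ is supported in $\{h_1\le2\}\subset U_2$.

By antisymmetry, $\sum f_jg_j=1$. Moreover,
$$\bar\partial g_j=\Big(p_j-q_j-\sum_k(p_jq_k-p_kq_j)f_k\Big)\bar\partial\chi_1=0,$$
since $\sum q_kf_k=\sum p_kf_k=1$. By Weyl's lemma the $g_j$ are holomorphic. Their bounds depend only on $n$, $\mu$ and $c$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

The geometry enters through one estimate. It is a special case of Lavrentiev's classical theorem [10], and we include a direct proof.

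**Lemma 5.** *Let $\beta:\mathbb R\to\mathbb R$ be $L$-Lipschitz, let $U=\{y>\beta(x)\}$, and let $z_0=x_0+i(\beta(x_0)+r)$ with $r>0$. If a closed set $S\subset\partial U$ lies over $[x_0-2r,x_0+2r]$ and $\Lambda(S)\ge\varepsilon r$, then $\omega(z_0,S,U)\ge c(L,\varepsilon)>0$.*

*Proof.* Normalize so that $x_0=\beta(x_0)=0$ and $r=1$. Put $T=5L+1$, $R=7L+3$, and
$$V=U\cap\{|x|<2,\ y<T+1\}.$$
This is a Jordan domain with $S\subset\partial V$ and $V\subset D(iT,R)$. For $|s|<2$, the convex cone $\{y>\beta(s)+L|x-s|\}$ lies in $U$. It contains $D(iT,1)$ and every point of $V$ with real part $s$. Hence $V$ is starlike about every point of $D(iT,1)$.

Let $\varphi$ map $\mathbb D$ conformally onto $V-iT$ with $\varphi(0)=0$. Put $q(w)=w\varphi'(w)/\varphi(w)$, so that $q(0)=1$. If $|\tau|\le1/R$ and $0\le t\le1$, starlikeness about $\tau\varphi(w)$ shows that $(1-t+t\tau)\varphi(w)\in V-iT$. By Schwarz's lemma,
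$$\big|\varphi^{-1}\big((1-t+t\tau)\varphi(w)\big)\big|\le|w| .$$
Differentiating at $t=0$ gives $\operatorname{Re}\big((1-\tau)/q\big)\ge0$ for all such $\tau$. Therefore
$$|\arg q|\le\alpha:=\arccos(1/R)<\pi/2 .$$

Fix $p>1$ with $p\alpha<\pi/2$. Then $\cos(p\alpha)|q|^p\le\operatorname{Re}(q^p)$, and the right side has mean $1$ on every circle about $0$. Since $|w\varphi'|\le R|q|$, we get $\|\varphi'\|_{H^p}\le C(L)$. In particular, $\varphi$ is absolutely continuous on $\partial\mathbb D$, and Hölder's inequality gives
$$\varepsilon\le\Lambda(S)=\int_{\varphi^{-1}(S-iT)}|\varphi'|\,|dw|\le2\pi C(L)\,\omega(iT,S,V)^{1-1/p}.$$
Finally,
$$\omega(iT,S,V)\le\omega(iT,S,U)\le C'(L)\,\omega(i,S,U),$$
by the maximum principle and Harnack's inequality in the cone $\{y>L|x|\}\subset U$. ∎

*Proof of Theorem 1.* Let $X$ be the projection of $E$ to the real axis, a nonempty closed set. Put $d(x)=\operatorname{dist}(x,X)$ and
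$$U_1=\{y>A(x)-d(x)\},\qquad U_2=\{y<A(x)+d(x)\}.$$
These are simply connected subdomains of $\Omega$. Each is bounded by an $(M+1)$-Lipschitz graph containing $E$.

Let $h_\ell=\omega(\cdot,E,U_\ell)$ on $U_\ell$, and $h_\ell=0$ on $\Omega\setminus U_\ell$. Since $E$ is closed, $h_\ell$ tends to $0$ at every finite point of $\partial U_\ell\setminus E$. So $h_\ell$ is continuous on $\Omega$.

Let $z=x+iy\in\Omega$ with $y\ge A(x)$. Its height above $\partial U_1$ is
$$r=y-A(x)+d(x)\ge d(x),$$
and $r>0$ because $z\notin E$. Choose $\zeta\in E$ with $|\operatorname{Re}\zeta-x|=d(x)$. The set $S=E\cap\overline{D(\zeta,r)}$ lies over $[x-2r,x+2r]$, and $\Lambda(S)\ge\varepsilon r$ by (1). Lemma 5 gives $h_1(z)\ge c(M+1,\varepsilon)$.

Symmetrically, $h_2(z)\ge c(M+1,\varepsilon)$ when $y\le A(x)$. So Theorem 2 applies. ∎

## 5. Other curves

The same criterion handles curves with no regularity at all. Let $\Gamma\cup\{\infty\}$ be a Jordan curve in the sphere. Let $\Phi_1,\Phi_2$ map the upper half-plane $\mathbb H$ conformally onto its two sides, extended to the boundary and fixing $\infty$.

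**Corollary 6.** *Let $E\subset\Gamma$ be closed and nonempty. Suppose both sets $X_\ell=\Phi_\ell^{-1}(E)\subset\mathbb R$ satisfy (1). Then all corona data on $\Omega=\mathbb C\setminus E$ have solutions bounded by $C(n,\mu,\varepsilon)$.*

*Proof.* Put $d_\ell=\operatorname{dist}(\cdot,X_\ell)$ and
$$U_1=\mathbb C\setminus\Phi_2(\{y\ge d_2(x)\}),\qquad U_2=\mathbb C\setminus\Phi_1(\{y\ge d_1(x)\}).$$
These are Jordan domains in the sphere, with $\Phi_\ell(\mathbb H)\subset U_\ell\subset\Omega$ and $E\subset\partial U_\ell$. Define $h_\ell$ as in the proof of Theorem 1.

If $y\ge d_\ell(x)$ and $y>0$, then $X_\ell$ meets $[x-2y,x+2y]$ in length at least $\varepsilon y$. The Poisson formula gives
$$h_\ell(\Phi_\ell(x+iy))\ge\omega(x+iy,X_\ell,\mathbb H)\ge\varepsilon/(5\pi).$$
So $h_1+h_2\ge\varepsilon/(5\pi)$ on $\Omega\setminus(U_1\cap U_2)$.

Each component of $U_1\cap U_2$ consists of an arc of $\Gamma\setminus E$ and the images of the two triangles or sectors over it. Its boundary lies in $\Omega\setminus(U_1\cap U_2)$, apart from the two ends of the arc. The minimum principle for bounded harmonic functions extends the lower bound on $h_1+h_2$ to the component. Apply Theorem 2 with $c=\varepsilon/(10\pi)$. ∎

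In particular, **Theorem 1 remains true for every chord-arc curve through $\infty$.** For such curves, Lavrentiev's theorem [8, 10] says that $|\Phi_\ell'|$ is an $A_\infty$ weight on $\mathbb R$, and hence doubling. Let $I$ be an interval centred at $x\in X_\ell$. By doubling and the chord-arc condition, $\Phi_\ell(I)$ contains $\Gamma\cap D(\Phi_\ell(x),\rho)$ for some $\rho$ comparable to $\Lambda(\Phi_\ell(I))$. By (1), $E$ fills a fixed fraction of the length of $\Phi_\ell(I)$. By the $A_\infty$ property, $X_\ell$ fills a fixed fraction of $I$, so Corollary 6 applies.

## Appendix: proofs of the classical facts

Nothing here is new. The argument is Wolff's [4, 5], with Uchiyama's device of using $e^\psi$ (see [13, Appendix 3]).

*Proof of Wolff's lemma.* Dividing $F$ and $\psi$ by $N$, we may assume $N=1$. The statement is invariant under a conformal map $\varphi$ if we replace $F,\psi,v$ by $(F\circ\varphi)\overline{\varphi'}$, $\psi\circ\varphi$, $v\circ\varphi$. So take $U=\mathbb D$. Two solutions differ by a holomorphic function, so by dilation and Montel's theorem we may assume the hypotheses hold near $\overline{\mathbb D}$. A Cauchy transform then gives some solution $v_0$ that is smooth near $\overline{\mathbb D}$.

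Let $m$ be normalized length on $\partial\mathbb D$, and let $d\nu=\frac2\pi\log\frac1{|z|}\,dx\,dy$. Green's formula reads
$$\int\phi\,dm-\phi(0)=\int_{\mathbb D}\partial\bar\partial\phi\,d\nu .$$
For a polynomial $p$, we have $\partial\bar\partial|p|^2=|p'|^2$ and
$$\partial\bar\partial(e^\psi|p|^2)=e^\psi\big(|p|^2\partial\bar\partial\psi+|p'+p\,\partial\psi|^2\big)\ge|p|^2\big(|F|^2+|\partial F|\big).$$
Hence
$$\int|p'|^2d\nu\le\|p\|_2^2,\qquad\int|p|^2\big(|F|^2+|\partial F|\big)d\nu\le e\|p\|_2^2 .$$
For polynomials $p,q$ with $q(0)=0$, Green's formula and Cauchy–Schwarz now give
$$\Big|\int v_0pq\,dm\Big|=\Big|\int\big(pq\,\partial F+(p'q+pq')F\big)d\nu\Big|\le(e+2\sqrt e)\|p\|_2\|q\|_2 .$$
Note that $e+2\sqrt e<7$. By the duality $(H^1_0)^*=L^\infty/H^\infty$ and Riesz factorization, there is $g\in H^\infty(\mathbb D)$ such that $v=v_0-g$ satisfies $|v|\le7$ almost everywhere on $\partial\mathbb D$.

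For each constant $\sigma$ with $|\sigma|=1$, the bounded function $\operatorname{Re}(\sigma v)+\psi$ is subharmonic, because $|\partial\bar\partial v|=|\partial F|\le\partial\bar\partial\psi$. It is therefore at most $8$ in $\mathbb D$. Thus $|v|\le8$. ∎

*Proof of Carleson's theorem.* Put $s=\sum|f_k|^2$, $\gamma_j=\bar f_j/s$ and $F_{jk}=\gamma_j\bar\partial\gamma_k$. By the chain rule,
$$|F_{jk}|^2+|\partial F_{jk}|\le C(n,\mu)\sum_l|f_l'|^2=C(n,\mu)\,\partial\bar\partial s .$$
Wolff's lemma gives functions $v_{jk}$, bounded in terms of $n$ and $\mu$, with $\bar\partial v_{jk}=F_{jk}$. Since $\sum f_k\gamma_k=1$ and $\sum f_k\bar\partial\gamma_k=0$, the functions
$$g_j=\gamma_j+\sum_k(v_{jk}-v_{kj})f_k$$
are holomorphic and satisfy $\sum f_jg_j=1$. ∎
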